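\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Some bounds on the chromatic number of sparse subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac and Toft showed that color-critical graphs can be dense. So a $k$-chromatic graph need not contain a $k$-chromatic subgraph whose degeneracy is bounded in terms of $k$. Their results leave room for a subgraph of bounded degeneracy that keeps a constant fraction of the chromatic number. So do the recent counterexamples for subgraphs of large girth or bounded maximum degree, which have bounded degeneracy themselves.

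We show that no constant fraction can be kept. For all $k$ and $d$, there is a graph of chromatic number at least $k$ in which every $d$-degenerate subgraph is $O(\sqrt k)$-colorable. The graph can be chosen without short odd cycles, and $d$ can be a small power of the number of vertices. We do not decide whether the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}
We study how much of the chromatic number of a graph $G$ survives in its sparse subgraphs. Questions of this kind go back to Erd\H{o}s \& Hajnal \cite{erdos}, who asked whether huge chromatic number forces a subgraph of large girth and large chromatic number. If only odd cycles are forbidden, the answer is positive. This was shown by R\"{o}dl for triangles and by Steiner in general:

\begin{theorem}[\cite{rodl,steiner}]
For all $q,\ell$, every graph of sufficiently large chromatic number has a subgraph of chromatic number at least $q$ with no odd cycle of length at most $\ell$.
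\end{theorem}

For two other notions of sparsity the answer is negative. These results come from the work of Kohlmeyer \& Kruer \cite{kk} and Janzer, Steiner \& Sudakov \cite{jss}; see \cite{nw} for an account of both.

\begin{theorem}[\cite{jss,kk,nw}]
\label{neg-thm}
There are graphs of arbitrarily large chromatic number whose $C_4$-free subgraphs are all $O(1)$-colorable. For each $\Delta$, there are graphs of arbitrarily large chromatic number whose subgraphs of maximum degree at most $\Delta$ are all $O(1)$-colorable.
\end{theorem}

The examples behind Theorem~\ref{neg-thm} have very unbalanced degrees, but their degeneracy is bounded in terms of the target chromatic number. They therefore say nothing about degeneracy as a measure of sparsity. This is the case we consider.

\begin{definition}
Let $\chi_d(G)$ be the largest chromatic number of a $d$-degenerate subgraph of $G$, and let
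$$
g(k)=\sup_d\ \min\{\chi_d(G):\chi(G)\ge k\}.
$$
\end{definition}

Thus $g(k)$ is the chromatic number we can guarantee when the degeneracy may be an arbitrary function of $k$. The dense critical graphs of Dirac \cite{dirac} and Toft \cite{toft} show that $g(k)<k$ for $k\ge4$. A join of Toft's $4$-critical graphs gives $g(k)\le3\lceil k/4\rceil$, and we know of no earlier sublinear bound. Li \cite{li} observed that one cannot ask for a subgraph with only polynomially many edges in its chromatic number. That observation uses graphs of large girth, which may well have small degeneracy.

The basic question is whether $g(k)=\Omega(k)$, that is, whether sparse subgraphs determine the chromatic number up to a constant factor. We have not seen it posed in print in this form. A positive answer would reduce to bounded degeneracy every linear lower bound, in terms of $\chi$, on a subgraph-monotone parameter. We show that the answer is negative, by a polynomial margin:

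\begin{theorem}
\label{main-thm}
There is an absolute constant $C$ with the following property. For all integers $k,\ell\ge1$, there are arbitrarily large graphs $G$ with no odd cycle of length at most $\ell$ such that, writing $n=|V(G)|$,
$$
\chi(G)\ge k\qquad\text{and}\qquad\chi_d(G)\le C\sqrt k\quad\text{for all }d\le n^{1/(Ck)}.
$$
In particular, $g(k)\le C\sqrt k$.
\end{theorem}

There is still a large loss when the allowed degeneracy is a fixed power of $n$:

\begin{theorem}
\label{n-thm}
For each $\epsilon\in(0,1/6]$, there are an integer $k$ and arbitrarily large graphs $G$ such that $\chi(G)=k$ and $\chi_d(G)\le9\epsilon k$ for all $d\le|V(G)|^{\epsilon}$.
\end{theorem}

Our graphs are built from joins of Schrijver graphs. These generalize Dirac's join of two odd cycles. Two colors suffice for all but a tiny random portion of a Schrijver graph. In the join, the leftover portions are completely joined to each other. In a sparse subgraph, we can arrange that only a few of them come near any one vertex. We then color all of them from one shared palette, by repeatedly removing independent sets.

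Section~\ref{lb-sec} gives lower bounds. These fall well short of determining $g(k)$, and we do not know whether $g(k)$ tends to infinity. We discuss this in Section~\ref{conj-sec}.

\subsection{Notation and preliminaries}
We write $[t]=\{1,\dots,t\}$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Such a graph has an orientation with all out-degrees at most $d$. Conversely, a graph with such an orientation is $2d$-degenerate.

The \emph{join} of disjoint graphs is obtained by adding all edges between them. In the \emph{product} $G\times H$, the vertices $(u,u')$ and $(v,v')$ are adjacent when $uv\in E(G)$ and $u'v'\in E(H)$.

Let $p=2a+r$ for integers $a,r\ge1$. A subset of $\mathbb Z_p$ is \emph{stable} if it contains no two consecutive elements. The \emph{Schrijver graph} $S_{p,r}$ has the stable $a$-element sets as its vertices, and two of them are adjacent when they are disjoint. We use two standard results, both of which can be found in \cite{matousek}.

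\begin{theorem}[\cite{schrijver}]
\label{sch-thm}
We have $\chi(S_{p,r})=r+2$. Moreover, there are vectors $z_x\in\mathbb R^{r+1}$, for $x\in\mathbb Z_p$, such that for every non-zero $y\in\mathbb R^{r+1}$ the set $\{x:\langle y,z_x\rangle>0\}$ contains a vertex of $S_{p,r}$.
\end{theorem}

\begin{theorem}[Lyusternik--Shnirel'man]
\label{ls-thm}
If $D$ open sets cover the unit sphere of $\mathbb R^D$, then one of them contains two antipodal points.
\end{theorem}

Call $x\in\mathbb Z_p$ a \emph{gap} of a vertex $A$ of $S_{p,r}$ if neither $x$ nor $x+1$ lies in $A$.

\begin{observation}
\label{gap-obs}
Each vertex of $S_{p,r}$ has exactly $r$ gaps, and $p/r\le|V(S_{p,r})|\le p^r$.
\end{observation}
\begin{proof}
The sets $A$ and $A-1$ are disjoint, so there are $p-2a=r$ gaps. We have $x+1\in A$ exactly when $x\notin A$ and $x$ is not a gap. Starting at a gap and going around $\mathbb Z_p$, we can thus recover $A$ from its gaps. This gives the upper bound. By rotational symmetry every element of $\mathbb Z_p$ is a gap of some vertex, which gives the lower bound.
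\end{proof}

\section{Joins of Schrijver graphs}
Let $J=J_{t,r,p}$ be the join of $t$ copies of $S_{p,r}$. We write its vertices as $(i,A)$, where $i\in[t]$ specifies the copy. By Theorem~\ref{sch-thm} and Observation~\ref{gap-obs},
$$
\chi(J)=t(r+2),\qquad|V(J)|\le tp^r.
$$
The exponent in the second bound does not depend on $t$. This is the property we exploit.

A \emph{marking} of $J$ consists of a sequence $x_{i,0},\dots,x_{i,r}$ of distinct elements of $\mathbb Z_p$ for each $i\in[t]$. Given a marking, the \emph{depth} of a vertex $v=(i,A)$ is the least $h$ such that $x_{i,h}$ is not a gap of $A$. This exists since $A$ has only $r$ gaps. Exactly one of $x_{i,h}$ and $x_{i,h}+1$ lies in $A$. We give $v$ the \emph{sign} $+$ in the first case and $-$ in the second. The \emph{type} of $v$ is $\tau(v)=(i,h)$.

\begin{observation}
\label{ind-obs}
Two vertices with the same type and the same sign are non-adjacent. In particular, the vertices of depth zero can be colored with $2t$ colors.
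\end{observation}
\begin{proof}
The two vertices lie in the same copy of $S_{p,r}$, and their sets have a common element.
\end{proof}

For $B\subseteq V(J)$, let $T(B)\subseteq[t]\times[r]$ be the set of types of the vertices of positive depth in $B$. We define the \emph{weight} of a set $T\subseteq[t]\times[r]$ by
$$
w(T)=\sum_{i=1}^t\max\{h:(i,h)\in T\},
$$
where an empty maximum is zero. Note that $|T|\le w(T)$, and that passing to a subset does not increase the weight.

\begin{lemma}
\label{mark-lemma}
Suppose we are given a set $B_v\subseteq V(J)$ of size at most $b$ for each vertex $v$ of $J$. If $p>t^2$ and $p\ge(br)^2$, then there is a marking with $w(T(B_v))\le2r$ for every $v$.
\end{lemma}
\begin{proof}
Choose the $t$ sequences uniformly and independently. A given vertex has depth at least $h$ with probability at most $(r/p)^h$, and vertices in distinct copies have independent depths.

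Let $s=2r+1$, and suppose that $w(T(B_v))\ge s$. Take a deepest vertex of $B_v$ from each copy that meets $B_v$. Their depths sum to at least $s$. So there is a multiset of $s$ elements of $B_v$ whose distinct members lie in distinct copies, and in which each member has depth at least its multiplicity.

There are at most $b^s$ candidates for this multiset, and each satisfies the depth condition with probability at most $(r/p)^s$. Hence
$$
\Pr\bigl(w(T(B_v))\ge s\bigr)\le(br/p)^{2r+1}\le p^{-r-1/2}.
$$
Summing over all $v$ gives at most $tp^{-1/2}<1$.
\end{proof}

\section{Bounds in terms of $k$}
It remains to color the vertices of positive depth. There are $tr$ types available to them, and we want to use only $O(t+r)$ colors.

Let $Q_1,\dots,Q_m$ be subsets of $[t]\times[r]$. For $T\subseteq[t]\times[r]$, define $T_0=T$ and
\begin{equation}
\label{proc-eq}
T_j=\begin{cases}
T_{j-1}\setminus Q_j&\text{if }|T_{j-1}\cap Q_j|=1,\\
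T_{j-1}&\text{otherwise.}
\end{cases}
\end{equation}
We say that the sequence \emph{resolves} $T$ if $T_m=\emptyset$. This is the conflict resolution process of Koml\'{o}s \& Greenberg \cite{kg}, and the next lemma adapts their random construction. Restricting the weight of $T$, and not just its size, saves a logarithmic factor.

\begin{lemma}
\label{res-lemma}
Let $W\ge\max(t,2)$ be a power of two. There is a sequence of at most $600W$ sets which resolves every $T$ with $w(T)\le W$.
\end{lemma}
\begin{proof}
Call $T$ \emph{light} if $w(T)\le W$. We first count the light sets of size $u$, where $1\le u\le W$. There are $\binom{t+u-1}{u}$ ways to choose how many elements have each first coordinate. For each first coordinate, list the second coordinates as $h_1<h_2<\cdots$ and record $h_1,h_2-h_1,\dots$. Altogether we record $u$ positive integers with sum $w(T)\le W$, and there are $\binom Wu$ such sequences. So the number of light sets of size $u$ is at most
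$$
\binom{t+u-1}{u}\binom Wu\le\Bigl(\frac{2eW}{u}\Bigr)^u\Bigl(\frac{eW}{u}\Bigr)^u\le\Bigl(\frac{4W}{u}\Bigr)^{2u}.
$$
The last expression increases with $u$ for $u\le W$. Thus, for $s\le W$, there are at most $s(4W/s)^{2s}\le(8W/s)^{2s}$ non-empty light sets of size at most $s$.

For each $s\in\{W,W/2,\dots,2\}$, we construct a block of
$$
m_s=\lceil100s\ln(8W/s)\rceil
$$
sets which reduces every light set of size at most $s$ to size at most $s/2$. Put each type into each set of the block independently with probability $1/s$.

Fix a light set of size at most $s$, and run the process (\ref{proc-eq}) on it. While its current size $u$ exceeds $s/2$, the next step removes an element with conditional probability
$$
\frac us\Bigl(1-\frac1s\Bigr)^{u-1}\ge\frac1{2e}>\frac16.
$$
Since $s/2\le m_s/12$, Chernoff's bound shows that the final size exceeds $s/2$ with probability at most
$$
\Pr\bigl(\operatorname{Bin}(m_s,1/6)<s/2\bigr)\le e^{-m_s/48}<(8W/s)^{-2s}.
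$$
By a union bound, a suitable block exists.

Concatenate the blocks in decreasing order of $s$. Light sets have size at most $W$ and their subsets are light, so every light set is reduced to at most one element. A final set equal to $[t]\times[r]$ removes this element. The total length is at most
$$
1+\log_2W+100W\ln2\sum_{j\ge0}(j+3)2^{-j}=1+\log_2W+800W\ln2\le600W.
$$
\end{proof}

\begin{proposition}
\label{main-prop}
Suppose $d\ge1$ and $p>r^2(d+1)^{4800r}$. Let $F$ be a subgraph of $J_{r,r,p}$ which has an orientation with all out-degrees at most $d$. Then $\chi(F)\le4802r$.
\end{proposition}
\begin{proof}
We may assume that $F$ is spanning. Let $W$ be the power of two with $2r\le W<4r$. Let $Q_1,\dots,Q_m$ be the sequence from Lemma~\ref{res-lemma}, so that $m\le2400r$.

Let $B_v$ be the set of vertices reachable from $v$ by a directed path of length at most $m$ in $F$, including $v$ itself. Then $|B_v|\le(d+1)^m$. By Lemma~\ref{mark-lemma}, we may fix a marking with $w(T(B_v))\le2r$ for all $v$.

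The vertices of depth zero take $2r$ colors. Fix a sign, and let $U_0$ be the set of vertices of positive depth with that sign. It suffices to color $F[U_0]$ with $m$ colors, since then $\chi(F)\le2r+2m$.

For $j=1,\dots,m$, let $I_j$ consist of the vertices $u\in U_{j-1}$ such that $\tau(u)\in Q_j$ and no out-neighbor of $u$ in $U_{j-1}$ has its type in $Q_j$. Set $U_j=U_{j-1}\setminus I_j$. Each $I_j$ is independent in $F$, because the tail of an edge inside $I_j$ would violate the definition. So we only need to show that $U_m=\emptyset$.

Fix $v\in U_0$. Let $T_0=T(B_v)$ and define $T_1,\dots,T_m$ by (\ref{proc-eq}). Since $w(T_0)\le W$, we have $T_m=\emptyset$. We claim that, for $0\le j\le m$,
\begin{equation}
\label{claim-eq}
\text{every $u\in U_j$ at directed distance at most $m-j$ from $v$ has $\tau(u)\in T_j$.}
\end{equation}

For $j=0$ this is the definition of $T_0$. Let $j\ge1$, and let $u$ be as in (\ref{claim-eq}). By induction $\tau(u)\in T_{j-1}$. Suppose that $\tau(u)\notin T_j$. Then $T_{j-1}\cap Q_j=\{\tau(u)\}$. As $\tau(u)\in Q_j$ but $u\notin I_j$, the vertex $u$ has an out-neighbor $u'\in U_{j-1}$ with $\tau(u')\in Q_j$. This vertex is at directed distance at most $m-(j-1)$ from $v$, so by induction $\tau(u')\in T_{j-1}$. Therefore $\tau(u')=\tau(u)$. But $u$ and $u'$ are adjacent and have the same sign, contradicting Observation~\ref{ind-obs}. This proves (\ref{claim-eq}).

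Taking $j=m$ and $u=v$ shows that $v\notin U_m$, as required.
\end{proof}

Since $\chi(J_{r,r,p})=r(r+2)$, this already shows that $g(k)=O(\sqrt k)$.

\subsection{A construction without short odd cycles}
The graph $J_{r,r,p}$ contains large cliques. We remove these, and all short odd cycles, by taking a product with one further Schrijver graph whose size does not depend on $p$. The lower bound on the chromatic number follows B\'{a}r\'{a}ny's proof of Kneser's conjecture \cite{barany}. It is well known that such topological bounds pass to products; see \cite{sz}.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $r=\lceil\sqrt k\rceil$, $D=r(r+1)$ and $r'=D-1$. Fix $a'>\ell r'$, and let $H=S_{2a'+r',r'}$. We take $G=J_{r,r,p}\times H$, where $p\equiv r\pmod2$ is large. By Observation~\ref{gap-obs}, $n=|V(G)|$ tends to infinity with $p$, and $n\le r|V(H)|p^r$.

\textbf{Odd cycles.} If vertices $A,A'$ of $H$ have a common neighbor, then both lie in its complement, which has size $a'+r'$. Hence $|A\setminus A'|\le r'$. A closed walk $A_0,A_1,\dots,A_{2j},A_0$ in $H$ therefore satisfies $a'=|A_0\setminus A_{2j}|\le jr'$, and so $j>\ell$. Every odd cycle of $G$ projects to an odd closed walk of the same length in $H$. Thus $G$ has no odd cycle of length at most $\ell$.

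\textbf{Chromatic number.} Let $z_x\in\mathbb R^{r+1}$ and $z'_x\in\mathbb R^D$ be the vectors given by Theorem~\ref{sch-thm} for $S_{p,r}$ and $H$. Write a unit vector of $\mathbb R^D$ as $y=(y_1,\dots,y_r)$ with $y_i\in\mathbb R^{r+1}$. Say that $y$ \emph{supports} the vertex $((i,A),A')$ of $G$ if
$$
\langle y_i,z_x\rangle>0\ \text{ for all }x\in A,\qquad\langle y,z'_x\rangle>0\ \text{ for all }x\in A'.
$$
This is an open condition on $y$. Every $y$ supports some vertex, since some $y_i$ is non-zero.

A vertex supported by $y$ is adjacent to every vertex supported by $-y$. Indeed, their second coordinates are disjoint sets, and their first coordinates either lie in different copies of $S_{p,r}$ or are disjoint sets in one copy.

Now take any assignment of $D$ colors to $V(G)$. For each color, consider the open set of unit vectors which support a vertex of that color. These sets cover the sphere, so Theorem~\ref{ls-thm} gives a monochromatic edge. Hence $\chi(G)>D\ge k$.

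\textbf{Sparse subgraphs.} Let $F\subseteq G$ be $d$-degenerate, and orient it with out-degrees at most $d$. Its projection $F'$ to $J_{r,r,p}$ has an orientation with out-degrees at most $d'=d|V(H)|$, and $\chi(F)\le\chi(F')$. If $d\le n^{1/(5000r^2)}$, then $d'=O_{k,\ell}(p^{1/(5000r)})$. For large $p$ we then have $p>r^2(d'+1)^{4800r}$, and Proposition~\ref{main-prop} gives $\chi(F)\le4802r$.

Since $r\le2\sqrt k$, the theorem holds with $C=20000$.
\end{proof}

\section{Bounds in terms of $n$}
The exponent $1/(Ck)$ in Theorem~\ref{main-thm} is small partly because the sets $B_v$ have large radius. To allow a larger degeneracy, we use only the immediate out-neighbors of each vertex. We then color in a single round with a cover-free family, as in Linial's color reduction \cite{linial}.

\begin{proof}[Proof of Theorem~\ref{n-thm}]
Let $r=\lfloor1/(3\epsilon)\rfloor\ge2$. Fix $t$ so large that $m=\lceil13r^2\ln(tr)\rceil$ is at most $t/2$. We take $G=J_{t,r,p}$ for large $p\equiv r\pmod 2$. Its chromatic number is $k=t(r+2)\ge t/(3\epsilon)$.

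We claim that there are sets $Q_1,\dots,Q_m\subseteq[t]\times[r]$ with the following property: whenever $\sigma\in T\subseteq[t]\times[r]$ and $|T|\le2r$, some $j$ has $Q_j\cap T=\{\sigma\}$. Put each type into each $Q_j$ independently with probability $1/(2r)$. A given $j$ works for a given pair $(\sigma,T)$ with probability at least $1/(2er)>1/(6r)$. There are at most $(tr)^{2r}$ pairs, and $(tr)^{2r}e^{-m/(6r)}<1$. This proves the claim.

Now let $F$ be a spanning $d$-degenerate subgraph of $G$, where $d\le n^\epsilon\le t^\epsilon p^{1/3}$. Orient $F$ with out-degrees at most $d$, and let $B_v$ consist of $v$ and its out-neighbors. For large $p$, Lemma~\ref{mark-lemma} gives a marking with $|T(B_v)|\le2r$ for all $v$.

Use $2t$ colors on the vertices of depth zero. Color every other vertex $v$ by its sign together with an index $j$ such that $Q_j\cap T(B_v)=\{\tau(v)\}$. If an out-neighbor $u$ of $v$ had the same color, then $\tau(u)\in Q_j\cap T(B_v)$. So $u$ and $v$ would have the same type and sign, contradicting Observation~\ref{ind-obs}. Therefore
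$$
\chi(F)\le2t+2m\le3t\le9\epsilon k.
$$
\end{proof}

\section{Lower bounds}
\label{lb-sec}
The graph $J_{r,r,p}$ contains $K_{2r}$, formed by one edge from each copy of $S_{p,r}$. So Proposition~\ref{main-prop} is tight up to a constant factor whenever $d\ge2r$.

For general graphs, we have a non-trivial lower bound only when $d$ grows with $n$. The argument adapts to degeneracy the repeated edge sampling used by Assadi, Sundaresan \& Yazdanyar \cite{asy} for streaming algorithms. We include it for comparison with Theorem~\ref{n-thm}.

\begin{proposition}
Fix $\epsilon\in(0,1)$. If $G$ has $n$ vertices, where $n$ is sufficiently large, and $d=n^\epsilon$, then
$$
\chi_d(G)\ge\chi(G)^{\epsilon/(1+\epsilon)}.
$$
\end{proposition}
\begin{proof}
Let $q=\chi_d(G)\le n$ and $h=\lfloor d/2\rfloor$. We claim that every $\Delta$-degenerate spanning subgraph $G'$ of $G$, with $\Delta\ge1$, has a (not necessarily proper) $q$-coloring whose monochromatic edges form a $(6\Delta\ln n/h)$-degenerate graph.

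Orient $G'$ with out-degrees at most $\Delta$. Let each vertex of positive out-degree select $h$ of its out-edges, uniformly and with replacement. The selected edges form a $d$-degenerate graph, so they have a proper $q$-coloring $c$.

Set $\lambda=3\Delta\ln n/h$. Consider a fixed $q$-coloring of a fixed non-empty set $U$ with at least $\lambda|U|$ monochromatic edges in $G'[U]$. The probability that none of these edges is selected is at most $e^{-h\lambda|U|/\Delta}=n^{-3|U|}$. Since $\sum_{u\ge1}\binom nuq^un^{-3u}<1$, there is an outcome in which every non-empty $U$ spans fewer than $\lambda|U|$ edges that are monochromatic under $c$. This proves the claim.

Apply the claim to $G$, then to the graph of monochromatic edges, and so on. Each round divides the bound on the degeneracy by $n^{\epsilon-o(1)}$. After at most $\lfloor1/\epsilon\rfloor+1$ rounds no edges remain. The product of the colorings is then proper on $G$, so $\chi(G)\le q^{1+1/\epsilon}$.
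\end{proof}

\section{Conjectured tight bounds}
\label{conj-sec}
For bounded degeneracy, the only general lower bound we have is $g(k)\ge3$ for $k\ge3$, which comes from an odd cycle. We nevertheless suggest that Theorem~\ref{main-thm} has the correct order:

\begin{conjecture}
\label{conj1}
We have $g(k)=\Theta(\sqrt k)$.
\end{conjecture}

Our evidence is limited to an obstruction to the method used here.

\begin{observation}
\label{barrier-obs}
Let $G$ have $n\ge2$ vertices, and let $r\ge1$ be an integer. Suppose $G$ has a random partial proper $q$-coloring in which each vertex is uncolored with probability at most $n^{-1/r}$. Then $\chi(G)\le q(r+1)$.
\end{observation}
\begin{proof}
Take $r+1$ independent samples with disjoint palettes. The expected number of vertices missed by all of them is at most $n^{-1/r}<1$.
\end{proof}

Our proof starts from a partial coloring of this kind, namely the coloring of the vertices of depth zero. In the notation of Observation~\ref{barrier-obs}, it spends $q$ colors on this step and on the order of $r$ colors on the rest. Since $q(r+1)\ge k$, the total is at least of order $\sqrt k$. This does not rule out other constructions. A first step towards Conjecture~\ref{conj1} would be to show that $g(k)\ge4$ for some $k$.

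\end{document}
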